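\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\rstar}{r_{\!*}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{The Optimal Contraction Rate of Cutting-Plane Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

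\begin{document}
\maketitle

\begin{abstract}
The inequalities of Gr\"unbaum and Khachiyan each bound the progress of one cutting-plane method in one step. We study the best progress that any method can sustain. We prove that there is a constant $\rho$ such that finding a point of a convex subset of $[0,1]^n$, known to contain a cube of side $\eps$, takes
\[
 (1+o(1))\,\frac{n\ln(1/\eps)}{\ln(1/\rho)}
\]
separation queries as $n\to\infty$ and $\eps\to0$, for deterministic and randomized algorithms alike. The same $\rho$ is the best constant in any inequality of Gr\"unbaum--Khachiyan type. We show that $\rho>0.5178$, so the classical bisection lower bound is not tight: no algorithm gains one bit per query.

\medskip\noindent The proof rests on a duality between contraction inequalities and martingales of nested convex bodies. We also determine the exact long-run rates of the two classical methods. In high dimension they are Khachiyan's $\sqrt e/2$ for inscribed ellipsoids and Gr\"unbaum's $1-1/e$ for centers of gravity.
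\end{abstract}

\noindent\textbf{Keywords:} cutting plane; oracle complexity; randomized lower bound; martingale; maximum-volume inscribed ellipsoid; center of gravity.

\section{Main results and proof strategy}\label{sec:intro}

A cutting-plane method keeps a convex body that contains the target, queries a point of it, and discards a halfspace. Its classical analysis uses an inequality of the following type. A \emph{size functional} on $\R^n$ is a positive function $\Phi$ on convex bodies that is monotone under inclusion and satisfies
\begin{equation}\label{eq:scaling}
 \Phi(TK)=|\det T|\,\Phi(K)\qquad\text{for every invertible affine map }T.
\end{equation}
We say that $\Phi$ \emph{contracts by $r$} if every convex body $K$ has an interior point $c(K)$, its \emph{center}, such that $\Phi(K\cap H)\le r\,\Phi(K)$ for every closed halfspace $H$ with $c(K)\in\partial H$.

Volume contracts by $1-1/e$ at the centroid \cite{Gru}. The volume $w(K)$ of the largest inscribed ellipsoid contracts by $\sqrt e/2$ at the center of that ellipsoid. This was conjectured by Khachiyan \cite{Kha} and proved by Zhou, Zou, and Liu \cite{ZZL}. Both constants are sharp for a single cut, but this leaves two questions. Can the worst cut recur at every step? And how fast is the best of all methods?

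We pose the second question for the feasibility problem. An instance is a convex body $C\subset Q_n=[0,1]^n$ containing a cube of side $\eps$, in any orientation, together with an oracle. If a query $x$ lies in $C$, the oracle says so and the algorithm succeeds. Otherwise it returns a closed halfspace that contains $C$ and does not have $x$ in its interior. The oracle is a deterministic rule, which may take earlier queries into account. The body and the rule are both fixed before the algorithm makes any random choice.

Let $D(n,\eps)$ be the least number of queries with which a deterministic algorithm always succeeds. Let $R(n,\eps)$ be the least number with which a randomized algorithm succeeds on every instance with probability at least $1/2$.

\begin{theorem}\label{thm:main}
There is a constant $\rho$, with
\begin{equation}\label{eq:range}
 0.5178\ldots=(5/36)^{1/3}\le\rho\le1-1/e,
\end{equation}
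that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item In every dimension some size functional contracts by $\rho$. This fails for every smaller constant.
\item For all $n\ge1$ and $0<\eps<1$, we have $D(n,\eps)\le n\ln(1/\eps)/\ln(1/\rho)+1$.
\item Let $\delta>0$. If $n$ is large enough and $\eps$ is small enough in terms of $\delta$, then every randomized algorithm making at most $(1-\delta)\,n\ln(1/\eps)/\ln(1/\rho)$ queries succeeds with probability at most $\delta$ on some instance.
\end{enumerate}
In particular, $D(n,\eps)$ and $R(n,\eps)$ are both asymptotic to $n\ln(1/\eps)/\ln(1/\rho)$ as $n\to\infty$ and $\eps\to0$, with no relation required between $n$ and $\eps$.
\end{theorem}

Thus randomization does not improve even the leading constant, and an asymptotically optimal algorithm simply queries the center of its current body. The bisection argument of Nemirovski and Yudin \cite{NY} gives the leading constant $1/\ln2=1.442\ldots$ as a lower bound. By~\eqref{eq:range}, the true constant is at least $1.519$. We identify $\rho$ by matching variational formulas, but we do not find its numerical value.

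The first question has an explicit answer.

\begin{theorem}\label{thm:classical}
Let $(\Phi,\rstar)$ be $(w,\sqrt e/2)$ or $(\vol,1-1/e)$, with the center described above, and let $r<\rstar$. For all large $n$ there are a polytope $K_0\subset\R^n$, a number $\lambda$ with $r<\lambda^n\le\rstar$, and an infinite sequence of cuts
\[
 K_{t+1}=K_t\cap H_t,\qquad c(K_t)\in\partial H_t,
\]
such that $K_t$ is congruent to $\lambda^tK_0$ for every $t$. In particular, $\Phi(K_t)\ge r^t\,\Phi(K_0)$ for every $t$.
\end{theorem}

Hence no amortized analysis can improve Khachiyan's or Gr\"unbaum's constant, although the extremal cone for one cut is destroyed by that cut.

The difficulty in Theorem~\ref{thm:main} is that a deterministic lower bound may choose $C$ after seeing the queries, whereas a randomized one may not. Brouwer's theorem turns an adaptive adversary into a martingale, each step of which cuts off the previous position. We then run many independent copies of this martingale. A query close to the current position in some copy is answered by one step of that copy. A query far from it in all unfinished copies is answered, by the law of large numbers, without revealing anything.

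\paragraph{Organization of the proof.}
Section~\ref{sec:game} defines $\rho$ and constructs the optimal size functional. Section~\ref{sec:martingale} proves the randomized lower bound, and Section~\ref{sec:planar} gives the martingale that beats bisection. Section~\ref{sec:classical} proves Theorem~\ref{thm:classical}, and Section~\ref{sec:consequences} records consequences. Three supporting lemmas are stated where they are needed and proved in Section~\ref{sec:proofs}. Section~\ref{sec:history} discusses earlier work.

\section{An optimal size functional from a cutting game}\label{sec:game}

In one move of the \emph{cutting game}, a player queries a point $x\in\R^n$, and an adversary replaces the current body $K$ by a convex body $K'\subset K\setminus\{x\}$. For a function $F$ on convex bodies, put
\[
 \M F(K)=\inf_{x\in\R^n}\ \sup\{F(K'):K'\subset K\setminus\{x\}\}.
\]
The operator $\M$ is order preserving, and it preserves monotonicity and the rule~\eqref{eq:scaling}. Let $p_0(K)$ be the largest volume of a parallelepiped in $K$, and let $p_N=\M^Np_0$. Then $p_N(K)$ is the supremum of the numbers $v$ such that the adversary can answer $N$ queries and retain a parallelepiped of volume $v$. Define
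\begin{equation}\label{eq:rho}
 \rho=\sup_{n,N\ge1}\ p_N(Q_n)^{1/N}.
\end{equation}
The case $n=N=1$ gives $\rho\ge1/2$.

\begin{lemma}\label{lem:weak}
If a size functional $\Phi$ on $\R^n$ contracts by $r$, then $p_N(Q_n)\le r^N$ for all $N$.
\end{lemma}
\begin{proof}
We show by induction that $p_N(K)\le r^N\Phi(K)/\Phi(Q_n)$. For $N=0$, this follows from monotonicity and~\eqref{eq:scaling}. For the inductive step, query $c(K)$. Every admissible $K'$ lies in a halfspace with $c(K)$ on its boundary, so $\Phi(K')\le r\,\Phi(K)$.
\end{proof}

Gr\"unbaum's inequality therefore gives $\rho\le1-1/e$.

\begin{proposition}[Optimal functional]\label{prop:optimal}
In every dimension there is a size functional $\Phi_*$ that contracts by $\rho$ and equals the volume on parallelepipeds.
\end{proposition}
\begin{proof}
Set $\Phi_0=p_0$ and $\Phi_{j+1}=\max\{p_0,\rho^{-1}\M\Phi_j\}$. These functions increase with $j$. Let $\Phi_*$ be their limit. It is monotone and satisfies~\eqref{eq:scaling}.

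\emph{Finiteness.} Suppose that $\Phi_j(K)>v$. By induction on $j$, the adversary can then stop after some number $t\le j$ of queries, depending on the play, and retain a parallelepiped of volume greater than $v\rho^t$. Assume this holds for $K=Q_n$ and some $v>1$. Then always $t\ge1$. Repeat the strategy inside each retained parallelepiped until at least $N$ queries have been answered. This takes at least $N/j$ repetitions and at most $N+j$ queries, so
\[
 p_N(Q_n)\ge v^{N/j}\rho^{N+j}.
\]
For large $N$ this contradicts~\eqref{eq:rho}. Hence $\Phi_*(Q_n)=1$, and $\Phi_*$ is finite on all bodies.

\emph{Existence of a center.} Suppose that for every $x\in K$ some body $K_x\subset K\setminus\{x\}$ has $\Phi_*(K_x)>\rho\,\Phi_*(K)$. By compactness, finitely many of these bodies have empty intersection. For large $j$, each of them has $\Phi_j(K_x)>\rho\,\Phi_*(K)$. This gives $\Phi_{j+1}(K)>\Phi_*(K)$, which is impossible.

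So some $c\in K$ satisfies $\Phi_*(K')\le\rho\,\Phi_*(K)$ for all $K'\subset K\setminus\{c\}$. The interior of a body contains homothetic copies of it with ratio arbitrarily close to one. Applied to $K$, this shows that $c$ is an interior point. Applied to $K\cap H$ with $c\in\partial H$, it shows that $\Phi_*(K\cap H)\le\rho\,\Phi_*(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Part (i) follows from Lemma~\ref{lem:weak} and Proposition~\ref{prop:optimal}. For (ii), start from $Q_n$, query the $\Phi_*$-center of the current body, and intersect with the returned halfspace. After $N$ unsuccessful queries, $\eps^n\le\Phi_*(C)\le\rho^N$.
\end{proof}

\section{Extension to randomized algorithms}\label{sec:martingale}

\subsection{Martingale certificates}

A \emph{pointed body} is a pair $(K,x)$ with $x$ an interior point of the convex body $K$.

\begin{definition}\label{def:certificate}
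A \emph{certificate} over a pointed body $(B,b)$ in $\R^m$ is a finite rooted tree whose leaves all have the same depth $N\ge1$. Each node $v$ carries a pointed body $(K_v,x_v)$, and the root carries $(B,b)$. We require the following.
\begin{enumerate}[label=(C\arabic*)]
\item If $u$ is a child of $v$, then $K_u\subset K_v\setminus\{x_v\}$.
\item The children $u$ of each non-leaf node $v$ have probabilities $\pi_u$ with $\sum_u\pi_ux_u=x_v$.
\item Each leaf $u$ carries $(T_uB,T_ub)$ for an affine map $T_u$.
\end{enumerate}
The \emph{rate} of the certificate is $\min_u|\det T_u|^{1/N}$, the minimum being over the leaves.
\end{definition}

A certificate specifies answers to only one query at each node. The next lemma shows that, in a product of many copies, all other queries can be answered as well.

\begin{lemma}[Amplification]\label{lem:amplify}
For every certificate there is $\theta\in(0,1)$ with the following property. Let $j,k\ge1$ be integers, let $0<\delta<1$, and put $q=\lfloor(1-\delta)jkN\rfloor$. There are a random body $P\subset B^k$ and a rule for answering $q$ queries in $\R^{mk}$, both determined by a random variable with finitely many values, such that:
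\begin{enumerate}[label=(\alph*)]
\item $P=P^1\times\dots\times P^k$, where each $P^i$ is a translate of a body $\theta\,T_{u_1}\cdots T_{u_j}B$;
\item every answer is a closed halfspace that does not contain the query;
\item against any deterministic algorithm, all $q$ answers contain $P$ with probability at least $1-jkN\exp(-\theta^2\delta k/2)$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:amplify-proof}.

\begin{corollary}\label{cor:dual}
The rate of every certificate is at most $\rho$.
\end{corollary}
\begin{proof}
Let $r$ be the rate. Apply Lemma~\ref{lem:amplify} to the algorithm that starts from $B^k$ and queries $\Phi_*$-centers. For large $k$ there is an outcome in which all $q$ answers contain $P$, and then $\Phi_*(P)\le\rho^q\,\Phi_*(B^k)$. By (a) and~\eqref{eq:scaling}, this gives $(\theta^mr^{jN})^k\le\rho^q$. Take $k$-th roots, and let $k\to\infty$, then $j\to\infty$, and finally $\delta\to0$.
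\end{proof}

\subsection{From adversaries to certificates}

The parallelepipeds in~\eqref{eq:rho} may be very thin. At the cost of raising the dimension, they can be replaced by cubes.

\begin{lemma}[Rounding]\label{lem:round}
For every $0<r<\rho$ there are $m$, $N$, and $s\in(0,1)$ with $s^m\ge r^N$ such that, starting from $Q_m$, the adversary can answer $N$ queries and retain a cube of side $s$.
\end{lemma}

This is proved in Section~\ref{sec:round-proof}.

\begin{proposition}[Fixed-point construction]\label{prop:brouwer}
With $m,N,s$ as in Lemma~\ref{lem:round}, there is a certificate of depth $N$ over some $(Q_m,b)$ in which every $T_u$ is a similarity of ratio $s$.
\end{proposition}
\begin{proof}
Call a tree of pointed bodies \emph{good} if it satisfies (C1) and (C2) and each leaf is a cube of side $s$ pointed at its center. We prove the following by induction on $t$. If the adversary can answer $t$ queries in $K$ and retain a cube of side $s$, then there is a good tree with all leaves at depth $t$ and with root body contained in $K$. The case $t=0$ is clear.

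Let $t\ge1$. For each $x\in K$, the adversary's answer and the inductive hypothesis give a good tree of depth $t-1$ whose root body lies in $K\setminus\{x\}$. By compactness, finitely many of these roots $(K_i,x_i)$ satisfy $\bigcap_iK_i=\emptyset$. The functions
\[
 \pi_i(x)=\frac{\dist(x,K_i)}{\sum_l\dist(x,K_l)}
\]
are then continuous. By Brouwer's theorem, the map $x\mapsto\sum_i\pi_i(x)x_i$ from $K$ to itself has a fixed point $x$. It is interior to $K$, because every $x_i$ is. Take $(K,x)$ as the root, and attach the trees with $\pi_i(x)>0$. For these $x\notin K_i$, so the new tree is good.

Apply this to $Q_m$, and let $b$ be the root point. For each leaf, choose a similarity $T$ mapping $Q_m$ onto its cube. Let $T'$ be $T$ followed by reflection in the center of that cube. Replace the leaf by the two leaves $(TQ_m,Tb)$ and $(T'Q_m,T'b)$, each with half its probability. The two points average to the center, so (C2) is preserved, and (C3) now holds.
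\end{proof}

\subsection{Completion of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Fix $r<\rho$, $\delta_1\in(0,1)$, and $j\ge1$, to be chosen below. Take the certificate of Proposition~\ref{prop:brouwer}, put $k=\lfloor n/m\rfloor$, and apply Lemma~\ref{lem:amplify} with $\delta_1$ in place of $\delta$. The body $P$ is a cube of side $\sigma=\theta s^j$ in $Q_{mk}$. Put
\[
 J=\lfloor\ln(1/\eps)/\ln(1/\sigma)\rfloor .
\]
Apply the lemma independently $J$ times, each time inside the previous cube. This gives $Q_{mk}\supset P_1\supset\dots\supset P_J$. The body $C=P_J\times[0,1]^{n-mk}$ contains a cube of side $\eps$.

The oracle ignores the last $n-mk$ coordinates and works in $J$ stages. In stage $i$ it follows the rule belonging to $P_i$, until it has given $q$ answers or is about to give one that does not contain $P_i$. It then passes the pending query to the next stage. After stage $J$ it follows any fixed valid rule. All answers are valid, and by (b) no query answered during the $J$ stages lies in $C$.

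Fix a deterministic algorithm, and let it continue querying indefinitely. Call a stage \emph{short} if it gives fewer than $q$ answers. Given the random data of the earlier stages, the algorithm is deterministic from the start of stage $i$. By (c), that stage is short with probability at most
\[
 \beta_k=jkN\exp(-\theta^2\delta_1k/2).
\]
By Markov's inequality, at most $\delta_1J$ stages are short, except with probability $\beta_k/\delta_1$. In that case the first $(1-\delta_1)Jq$ queries all fail. Averaging over the random choices of a randomized algorithm, we find an instance on which it succeeds within $(1-\delta_1)Jq$ queries with probability at most $\beta_k/\delta_1$.

As $n\to\infty$ and $\eps\to0$, we have $\beta_k\to0$ and
\[
 \frac{(1-\delta_1)Jq}{n\ln(1/\eps)}\longrightarrow
 \frac{(1-\delta_1)^2jN}{m\ln(1/\sigma)}
 \ge\frac{(1-\delta_1)^2}{\ln(1/r)+m\ln(1/\theta)/(jN)} .
\]
Choose $r$ close to $\rho$ and $\delta_1$ small, and then $j$ large. The right-hand side then exceeds $(1-\delta)/\ln(1/\rho)$.
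\end{proof}

\section{Beating bisection with triangles}\label{sec:planar}

It remains to prove the lower bound in~\eqref{eq:range}. Let
\[
 B=\{y\in\R^3:y\ge0,\ y_1+y_2+y_3=1\},\qquad b=(\tfrac13,\tfrac13,\tfrac13),
\]
regarded as a planar pointed body. We build a tree of depth three in which the children of each node are equally likely. Below, $\{i,j,l\}=\{1,2,3\}$.

\begin{enumerate}
\item The children of the root are the three trapezoids $K_i=B\cap\{y_i\le\frac13\}$. The point $x_i$ has coordinates $y_i=\frac16$ and $y_j=y_l=\frac5{12}$. These three points average to $b$.
\item The children of $K_i$ are the two bodies $K_{ij}=K_i\cap\{y_j\le\frac5{12}\}$. Since $\frac13+\frac5{12}<1$, each is a parallelogram, and its area is $2\cdot\frac13\cdot\frac5{12}=\frac5{18}$ times that of $B$. We point it at its center, where $(y_i,y_j,y_l)=(\frac16,\frac5{24},\frac{15}{24})$. The two centers average to $x_i$.
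\item The children of $K_{ij}$ are the two triangles cut off by a diagonal, pointed at their centroids. These average to the center of $K_{ij}$.
\end{enumerate}

Conditions (C2) and (C3) hold, and every leaf has $|\det T_u|=5/36$. The point of each parent lies on the boundary of each child, so (C1) needs a small correction. Fix $\kappa<1$. Working down from the root, replace the subtree at each non-root node $u$ by its image under the homothety with center $x_u$ and ratio $\kappa$. This preserves (C2), (C3), and the inclusions. It also moves $K_u$ into its former interior, which gives (C1).

The resulting certificate has rate $\kappa^2(5/36)^{1/3}$. Corollary~\ref{cor:dual} with $\kappa\to1$ gives $\rho\ge(5/36)^{1/3}$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\medskip
The three cuts retain the fractions $5/9$, $1/2$, and $1/2$. The first exploits the asymmetry of the triangle. The other two restore a triangle while losing nothing against bisection.

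\section{Sharpness of the classical rates via self-similar polytopes}\label{sec:classical}

Put $\gamma=n^{-2/3}$, $h=\gamma n=n^{1/3}$, and $S(y)=y_1+\dots+y_n$. For $0<\lambda\le1$, define
\begin{align*}
 L_\lambda&=\{y\in\R^n:\ y\ge0,\ \ y_j+\gamma S(y)\le h\lambda^{-j}\ \text{ for }1\le j\le n\},\\
 H&=\{y\in\R^n:\ y_n+\gamma S(y)\le h\}.
\end{align*}
We call the $j$-th upper constraint \emph{wall $j$}. It represents a cut made $j$ steps ago. The halfspace $H$ makes wall $n$ redundant. Consequently the cyclic shift $y\mapsto(y_n,y_1,\dots,y_{n-1})$ maps $L_\lambda\cap H$ onto $\lambda L_\lambda$, and every size functional satisfies
\begin{equation}\label{eq:selfsimilar}
 \Phi(L_\lambda\cap H)=\lambda^n\,\Phi(L_\lambda).
\end{equation}

The term $\gamma S$ is too small to affect a single cut, because $\gamma\sqrt n\to0$. Since $\gamma n\to\infty$, it is large enough to make old walls recede as $S$ decreases. Each new cut therefore meets a coordinate that behaves as it would in a simplex.

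\begin{lemma}[One central cut]\label{lem:onecut}
Let $(\Phi,\rstar)$ be as in Theorem~\ref{thm:classical}. Fix $a\in(0,1]$ and put $\lambda=e^{-a/n}$. Let $H'$ be the translate of $H$ whose boundary contains $c(L_\lambda)$. Then
\[
 \liminf_{n\to\infty}\frac{\Phi(L_\lambda\cap H')}{\Phi(L_\lambda)}\ge\rstar .
\]
\end{lemma}

The two cases are proved in Sections~\ref{sec:john-proof} and~\ref{sec:centroid-proof}.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
We may assume $r\ge1/e$. Put $\lambda_0=r^{1/n}$. If $c(L_{\lambda_0})\in H$, then $H'\subset H$, so~\eqref{eq:selfsimilar} and Lemma~\ref{lem:onecut} give $r\ge\rstar-o(1)$. Hence $c(L_{\lambda_0})\notin H$ for large $n$. On the other hand $L_1\subset H$, so $c(L_1)$ is interior to $H$.

Both centers depend continuously on the body. Some $\lambda\in(\lambda_0,1)$ therefore has $c(L_\lambda)\in\partial H$. By~\eqref{eq:selfsimilar} and the one-step inequalities \cite{Gru,ZZL}, we have $\lambda^n\le\rstar$. Take $K_0=L_\lambda$ and $H_0=H$. Then $K_1$ is congruent to $\lambda K_0$. Similarities carry centers to centers, so the cut can be repeated indefinitely.
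\end{proof}

\section{Consequences of the two theorems}\label{sec:consequences}

\subsection{A minimax identity}
Theorem~\ref{thm:main}(i), Corollary~\ref{cor:dual}, and Proposition~\ref{prop:brouwer} combine as follows.

\begin{corollary}\label{cor:minimax}
The least constant by which size functionals contract in all dimensions equals the supremum of the rates of all certificates. Both equal $\rho$.
\end{corollary}

Every valid lower bound $r<\rho$ thus has a finite witness in some dimension.

\subsection{Other promises on the target}
The feasibility problem is also posed with the promise that $C$ contains a ball of radius $\eps$, or that $\vol(C)\ge\eps^n$. A cube of side $2\eps$ satisfies both promises, so Theorem~\ref{thm:main}(iii) applies to them. Conversely, by John's theorem either promise yields a parallelepiped in $C$ of volume $n^{-O(n)}\eps^n$. The upper bound in (ii) therefore increases by only $O(n\ln n)$. The asymptotic formula holds for both variants whenever $n\to\infty$ and $\ln(1/\eps)/\ln n\to\infty$.

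\subsection{Exact complexity of the classical methods}
Consider the method that starts from $K_0\subset\R^n$ and always queries $c(K_t)$. Let $N(K_0,\eps)$ be its worst-case number of queries over targets $C\subset K_0$ containing a cube of side $\eps$, and put
\[
 \Gamma_n=\sup_{K_0}\ \limsup_{\eps\to0}\frac{N(K_0,\eps)}{n\ln(1/\eps)} .
\]

\begin{corollary}\label{cor:classical}
As $n\to\infty$, the constant $\Gamma_n$ tends to $1/(\ln2-\frac12)=5.177\ldots$ for inscribed ellipsoids, and to $1/\ln\frac e{e-1}=2.180\ldots$ for centers of gravity.
\end{corollary}
\begin{proof}
The one-step inequalities give $\Gamma_n\le1/\ln(1/\rstar)$. In Theorem~\ref{thm:classical}, the interior of $K_t$ contains a cube of side $s_0\lambda^t$, where $s_0>0$ depends only on $K_0$. With this cube as the target, the first $t$ queries fail. Hence $\Gamma_n\ge1/\ln(1/r)$ for every $r<\rstar$ and all large $n$.
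\end{proof}

Comparison with~\eqref{eq:range} shows that the leading constant of the inscribed-ellipsoid method exceeds the optimal one by a factor between $2.37$ and $3.41$. For centers of gravity the factor is at most $1.44$.

\section{Proofs of the supporting results}\label{sec:proofs}

\subsection{Amplification}\label{sec:amplify-proof}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Let $\Delta=\diam B$. Let $\eta>0$ be the minimum of $\dist(x_v,K_u)$ over all nodes $v$ and their children $u$. Put $\theta=\eta/(4\Delta)$ and $L=jN$.

\emph{One copy.} Walk from the root to a leaf $j$ times independently, using the probabilities $\pi_u$. On reaching a leaf, return at once to the root. After $t$ steps, let $v$ be the current node, and let $A_t=T_{u_1}T_{u_2}\cdots$ be the composition of the maps of the leaves reached so far. Set $K_t=A_tK_v$ and $x_t=A_tx_v$. Let $|\cdot|_t$ be the image of the Euclidean norm under the linear part of $A_t$. By (C1)--(C3), the bodies $K_t$ are nested and $(x_t)$ is a martingale. Moreover, in the norm $|\cdot|_t$,
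\begin{equation}\label{eq:margins}
 \diam K_t\le\Delta,\qquad\dist(x_t,K_{t+1})\ge\eta .
\end{equation}

\emph{The product.} Take $k$ independent copies, indicated by superscripts, and set
\[
 P^i=x_L^i+\theta(K_L^i-x_L^i).
\]
This gives (a). The rule keeps a counter $t_i$ for each copy, initially zero, and has looked only at the first $t_i$ steps of that copy. Write $\bar x^i=x^i_{t_i}$, write $\|\cdot\|_i$ for the norm of copy $i$ at time $t_i$, and let $I=\{i:t_i<L\}$. A query $z=(z^1,\dots,z^k)$ is answered in one of two ways.

First suppose that $\|z^i-\bar x^i\|_i<\eta$ for some $i\in I$, and take the first such $i$. By~\eqref{eq:margins}, $z^i\notin K^i_{t_i+1}$. Return a halfspace that separates $z^i$ from $K^i_{t_i+1}$ and does not involve the other copies. Then increase $t_i$ by one. This answer always contains $P$.

Otherwise, for each $i\in I$ choose a linear form $f_i$ of norm one with respect to $\|\cdot\|_i$ such that $f_i(z^i-\bar x^i)\ge\eta$. Leave the counters unchanged, and return
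\begin{equation}\label{eq:llncut}
 \Bigl\{y:\ \sum_{i\in I}f_i(y^i-\bar x^i)\le\eta|I|/2\Bigr\}.
\end{equation}
Each query increases at most one counter, so $|I|\ge\delta k$ throughout the $q$ queries. In particular,~\eqref{eq:llncut} does not contain $z$. This proves (b).

\emph{Validity of the second answer.} Put $\xi_i=f_i(x_L^i-\bar x^i)$. For $y\in P$, the diameter bound in~\eqref{eq:margins} gives
\[
 f_i(y^i-\bar x^i)\le\xi_i+\theta\Delta=\xi_i+\eta/4 .
\]
So~\eqref{eq:llncut} contains $P$ unless $\sum_{i\in I}\xi_i>\eta|I|/4$.

The rule never tests whether its answers contain $P$. Hence the query $z$, the set $I$, and the forms $f_i$ are functions of the steps looked at so far. Conditionally on these steps, the $\xi_i$ are independent, have mean zero, and satisfy $|\xi_i|\le\Delta$. By Hoeffding's inequality \cite{Hoe}, the exceptional event has probability at most
\[
 \exp\Bigl(-\frac{\eta^2|I|}{32\Delta^2}\Bigr)\le\exp(-\theta^2\delta k/2).
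\]
A union bound over the $q\le jkN$ queries proves (c).
\end{proof}

\subsection{Rounding}\label{sec:round-proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Choose $r<r_1<r_2<\rho$, and then $d$ and $N_0$ with $p_{N_0}(Q_d)>r_2^{N_0}$. A parallelepiped in $\R^d$ contains a rectangular box with $d^{-d/2}$ times its volume: inscribe the box along the axes of the affine image of the ball inscribed in the cube. Take a multiple $N_1$ of $N_0$ so large that
\[
 d^{-d/2}r_2^{N_1}\ge v:=r_1^{N_1}.
\]
By repeating the strategy, the adversary can answer $N_1$ queries in any rectangular box $R\subset\R^d$ and retain a rectangular box $R'$ with $\vol R'\ge v\vol R$.

A convex subset of $Q_d$ of volume at least $v$ has width at least $\tau=vd^{-d/2}$ in every direction. The minimal width of a box is its shortest edge. Therefore, if $\sigma$ is the shortest edge of $R$, the shortest edge of $R'$ lies in $[\tau\sigma,\sigma]$.

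Now let $m\ge d$. Starting from $Q_m$, the adversary maintains a rectangular box. In each round he writes it as an orthogonal product $R\times R''$, where $R$ is spanned by the $d$ longest edges. He projects the next $N_1$ queries to the first factor and retains $R'\times R''$.

Let $\sigma_t$ be the length of the $d$-th longest edge after $t$ rounds. At most $d-1$ edges of the next box exceed $\sigma_t$, so $\sigma_{t+1}\le\sigma_t$. Each new edge has length at least $\tau\sigma_t$. By induction, all edges after $t$ rounds have length at least $\tau\sigma_t$. No edge exceeds $\sqrt m$, so
\[
 v^t\le m^{d/2}\sigma_t^{\,m-d+1}.
\]
After $N=tN_1$ queries, the box thus contains a cube of side
\[
 s=\tau\,(m^{-d/2}v^t)^{1/(m-d+1)}.
\]
As $t\to\infty$, we have $s^{m/N}\to r_1^{m/(m-d+1)}$. This limit exceeds $r$ when $m$ is large.
\end{proof}

\subsection{One cut at the center of the inscribed ellipsoid}\label{sec:john-proof}

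In this subsection and the next, $\lambda=e^{-a/n}$ and $n$ is large. Wall $j$ reads $y_j\le b_j$, where $b_j=h\lambda^{-j}-\gamma S(y)$. Wall $1$ gives $S\le n/\lambda$ on $L_\lambda$. Hence, on $L_\lambda$,
\begin{equation}\label{eq:walls}
 b_1\le\dots\le b_n\le eh,\qquad
 b_j\ge h(e^{a/2}-e^{a/n})\ge ah/3\quad\text{for }j\ge n/2 .
\end{equation}

We use John's theorem \cite{John,Ball} in the following form. Let $E=c+AB_2^n$ lie in a polytope $\{f_i\ge0\text{ for all }i\}$, where $f_i$ is affine with linear part $\ell_i$. Then $E$ has maximal volume if and only if there are weights $\omega_i\ge0$, equal to zero unless $f_i$ vanishes somewhere on $E$, such that for all $x\in\R^n$,
\begin{equation}\label{eq:john}
 \sum_i\omega_i\frac{\ell_i(x)}{f_i(c)}=0,\qquad
 \sum_i\omega_i\frac{\ell_i(x)^2}{f_i(c)^2}=|A^{-1}x|^2 .
\end{equation}
These weights satisfy $\omega_i\le1$ and $\sum_i\omega_i=n$.

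\begin{proof}[Proof of Lemma~\ref{lem:onecut} for $\Phi=w$]
Let $E=c+AB_2^n$ be the maximal ellipsoid of $L_\lambda$. For a linear form $f$, put $\|f\|=\max_{y\in E}|f(y-c)|$. This norm comes from an inner product. Let $\alpha_j$ be the weight of the constraint $y_j\ge0$. Let $\beta_j$ be the weight of wall $j$, and $s_j$ its slack at $c$.

\emph{Size of the ellipsoid.} Put $\Theta=\gamma\sum_j\beta_j/s_j$. The first identity in~\eqref{eq:john}, at $x=e_j$ and at $x=-c$, gives
\[
 \frac{\alpha_j}{c_j}=\frac{\beta_j}{s_j}+\Theta,\qquad
 n=\sum_j\frac{\beta_j}{s_j}\,h\lambda^{-j}\le en\Theta .
\]
Thus $\Theta\ge1/e$, $c_j\le1/\Theta\le e$, and $\alpha_j/c_j^2\ge\Theta^2$. The second identity now yields $|A^{-1}x|\ge\Theta|x|$. Therefore $\|S\|\le\sqrt n/\Theta$.

\emph{Symmetry.} Let $I=\{j:j\ge n/2\}$ and $M=|I|$. On $E$ we have $0\le y_j\le2c_j\le2e$. By~\eqref{eq:walls}, the walls indexed by $I$ do not touch $E$. The same weights show that $E$ remains maximal when these walls are deleted. By uniqueness of the maximal ellipsoid, $E$ is invariant under permutations of the coordinates in $I$. Write $c_j=\bar y$ for $j\in I$. Then $\alpha_j=\Theta\bar y$ for $j\in I$.

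Take distinct $i,j\in I$, and choose $t>0$ so that $x=t(e_i-e_j)$ has $|A^{-1}x|=1$. Since $c+x\in E$, we have $t\le\bar y$. The second identity in~\eqref{eq:john} gives $1=2\Theta t^2/\bar y\le2\Theta\bar y$. Consequently
\begin{equation}\label{eq:Ssmall}
 \|S\|\le2\sqrt n\,\bar y .
\end{equation}

\emph{A large ellipsoid in the retained part.} Put
\[
 U=\sum_{i\in I}y_i,\qquad
 \tau=\tfrac12-\gamma\sqrt n,\qquad
 \kappa=\Bigl(\frac{M-2\tau}{M-2}\Bigr)^{1/2},\qquad
 \mu=\frac{M-\tau}{M-1}.
\]
For $i\in I\setminus\{n\}$, let $\zeta_i=y_i-(U-y_n)/(M-1)$. Define a linear map $T$ that fixes the coordinates outside $I$ and satisfies
\[
 (Ty)_n=\tau y_n,\qquad
 (Ty)_i=\frac{U-\tau y_n}{M-1}+\kappa\zeta_i\quad(i\in I\setminus\{n\}).
\]
It preserves $U$, and hence $S$. It multiplies $y_n$ by $\tau$, and multiplies the vector $\zeta$, which ranges over a space of dimension $M-2$, by $\kappa$. So
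\begin{equation}\label{eq:detT}
 \det T=\tau\Bigl(1+\frac{2-2\tau}{M-2}\Bigr)^{(M-2)/2}\longrightarrow\frac{\sqrt e}2 .
\end{equation}

Write $y_i=U/M+\xi_i$ for $i\in I$. By symmetry, the forms $\xi_i$ are orthogonal to $U$, and $\langle\xi_i,\xi_l\rangle=\sigma^2(\delta_{il}-1/M)$ for some $\sigma$. For $i\ne n$, the form $\zeta_i=\xi_i+\xi_n/(M-1)$ is then orthogonal to $\xi_n$ and has squared norm $\sigma^2(M-2)/(M-1)$. Since $(Ty)_i=\mu U/M-\tau\xi_n/(M-1)+\kappa\zeta_i$, we obtain
\[
 \|(Ty)_i\|^2=\mu^2\|U/M\|^2+\sigma^2\,\frac{\tau^2+M(M-2\tau)}{M(M-1)}
 =\mu^2\|y_i\|^2\le\mu^2\bar y^2 .
\]
The value of $(Ty)_i$ at $c$ is $\mu\bar y$. So on $TE$ these coordinates lie in $[0,2\mu\bar y]\subset[0,4e]$, while $y_n\in[0,2\tau\bar y]$. Together with~\eqref{eq:walls} and the preservation of $S$, this gives $TE\subset L_\lambda$. By~\eqref{eq:Ssmall}, on $TE$ we also have
\[
 y_n+\gamma S(y)\le2\tau\bar y+\gamma S(c)+2\gamma\sqrt n\,\bar y=c_n+\gamma S(c).
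\]
Thus $TE\subset L_\lambda\cap H'$, and~\eqref{eq:detT} completes the proof.
\end{proof}

\subsection{One cut at the centroid}\label{sec:centroid-proof}

We use two standard inequalities. A nonnegative random variable $X$ with log-concave density satisfies $\E X^2\le2(\E X)^2$ \cite{BMP}. The Brascamp--Lieb inequality \cite{BL} states that $\Var f\le\E\langle(\nabla^2V)^{-1}\nabla f,\nabla f\rangle$ for a density proportional to $e^{-V}$ on a convex domain, where $\nabla^2V$ is positive definite.

\begin{proof}[Proof of Lemma~\ref{lem:onecut} for $\Phi=\vol$]
Let $y$ be uniform on $L_\lambda$, and put $\bar y=\E y_n$.

\emph{Means.} For $i<j$, condition on $t=y_i+y_j$ and on the other coordinates. This fixes $b_i\le b_j$, and $y_i$ is uniform on $[t-\min(t,b_j),\,\min(t,b_i)]$. The midpoint of this interval is at most $t/2$, so $\E y_i\le\E y_j$.

Now take $i=\lceil n/2\rceil$ and $j=n$. By~\eqref{eq:walls}, $t\le2eh\le6eb_i/a$, so the midpoint is at least $at/(12e)$. Hence $\E y_i\ge a\bar y/(12e)$. Monotonicity of the means gives $(n/2)\,\E y_i\le\E S\le en$. It follows that $\bar y=O(1)$.

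\emph{Variances.} Substitute $y_j=z_j^2$. The vector $z$ has density proportional to $\prod_jz_j$ on a subset of the positive orthant defined by convex quadratic inequalities. Apply the Brascamp--Lieb inequality with $V=-\sum_j\ln z_j$. For every index set $I$, it gives
\begin{equation}\label{eq:variance}
 \Var\sum_{j\in I}y_j\le4\sum_{j\in I}\E y_j^2\le8|I|\,\bar y^2 .
\end{equation}
Since $\gamma\sqrt n\to0$, it follows that $\gamma(S-\E S)/\bar y\to0$ in probability.

\emph{The last coordinate.} Let $M=\lfloor n^{1/6}\rfloor$, let $U$ be the sum of the last $M$ coordinates, and let $G$ be the event $U\le ah/3$. Markov's inequality gives $\Pr(G^c)=O(M/h)\to0$. Condition on $U$ and on the first $n-M$ coordinates. On $G$, the last $M$ walls impose no restriction, by~\eqref{eq:walls}. The last $M$ coordinates are then uniform on a simplex, so $y_n/U$ has the $\mathrm{Beta}(1,M-1)$ distribution. Hence $My_n/U$ converges in law to a standard exponential variable, and
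\[
 \E[U\mathbf 1_G]=M\,\E[y_n\mathbf 1_G].
\]
We have $\E y_n^2\le2\bar y^2$ and $\E U^2\le2M^2\bar y^2$. By the Cauchy--Schwarz inequality, removing the indicators changes each side by $o(M\bar y)$. So $\E U=(1+o(1))M\bar y$, and~\eqref{eq:variance} shows that $U/(M\bar y)\to1$ in probability.

Thus $y_n/\bar y$ converges in law to a standard exponential variable. Finally,
\[
 \frac{\vol(L_\lambda\cap H')}{\vol(L_\lambda)}
 =\Pr\Bigl(\frac{y_n}{\bar y}+\frac{\gamma(S-\E S)}{\bar y}\le1\Bigr)\longrightarrow1-\frac1e .\qedhere
\]
\end{proof}

\section{Related work and further directions}\label{sec:history}

\subsection{Center methods and their inequalities}
Levin \cite{Lev} and Newman \cite{New} introduced the center-of-gravity method, and Bertsimas and Vempala \cite{BV} implemented it by random sampling. Tarasov, Khachiyan, and Erlikh \cite{TKE} introduced the inscribed-ellipsoid method. Its dimension-free one-step constant is the subject of \cite{Kha,ZZL}, and Zhou \cite{Zhou} has since found the sharp one-step constant in each dimension. The extremal examples in these papers concern a single cut, whereas Theorem~\ref{thm:classical} concerns an infinite run. The map $T$ in Section~\ref{sec:john-proof} adapts the cone example of \cite{TKE,Kha} to a block of coordinates.

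Vaidya's method \cite{Vai} and its descendants, such as \cite{JLSW}, reduce the arithmetic cost per query at the expense of a larger leading constant. We count only queries, and make no claim that the center of $\Phi_*$ can be computed efficiently.

\subsection{Lower bounds}
The order $n\ln(1/\eps)$ goes back to Nemirovski and Yudin \cite{NY}. Braun, Guzm\'an, and Pokutta \cite{BGP} proved distributional lower bounds of this order for nonsmooth convex minimization. We know of no earlier result that improves the bisection constant for feasibility, or that identifies the randomized leading constant with the deterministic one.

Several of our tools are standard. Passing from a random instance to randomized algorithms is Yao's principle \cite{Yao}. Concentration in high dimension is a familiar way to hide the unrevealed part of an instance; see, for example, \cite{WS}. The partition-of-unity argument in Proposition~\ref{prop:brouwer} is that of Browder's fixed-point theorem \cite{Bro}. The weighted variance bound~\eqref{eq:variance} is a case of an inequality of Klartag \cite{Kla}.

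\subsection{Further directions}
The main remaining problem is the value of $\rho$. We have not optimized the certificate of Section~\ref{sec:planar}, and we do not claim that either end of~\eqref{eq:range} is sharp. Our randomized lower bound uses an oracle that remembers earlier queries, and we have not proved it for oracles without memory. It would also be interesting to find the corresponding constant for convex minimization, where function values give additional information.

\paragraph{Proof provenance and use of AI.}
The results, proofs, and text of this paper were produced by an AI language model. They have not been checked in a proof assistant.

\end{document}
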